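\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title[Standing waves with strongly singular potentials]{A short existence proof for standing waves with strongly singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bellazzini and Bonanno on standing waves of prescribed $L^2$ norm for nonlinear Schr\"odinger equations with a singular cylindrical potential. We show that a non-zero weak limit of a minimizing sequence is a minimizer by subtracting a fixed compactly supported function from the sequence. The only tools are the theorems of Sobolev and Rellich. The sign condition on the nonlinear term in the original statement needs a correction, and we prove the theorem under a condition which is necessary and sufficient. The argument also covers the nonlinear hydrogen atom.
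\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Standing waves of nonlinear field equations are often found by minimizing the energy at fixed $L^2$ norm. On the whole space, the difficulty is that part of this norm can be lost in a weak limit.

Let $N\ge 3$ and $2\le k\le N$, and split the points of $\R^N$ as $x=(y,z)\in\R^k\times\R^{N-k}$. For $k=2$, a vortex of the nonlinear Schr\"odinger equation
$$
i\frac{\partial\psi}{\partial t}+\Delta\psi-g(|y|)\psi-W'(|\psi|)\frac{\psi}{|\psi|}=0
$$
is a solution $\psi=u(|y|,z)\,e^{i(\ell\theta-\lambda t)}$, where $\theta$ is the polar angle of $y$ and $\ell\in\Z\setminus\set0$. Its profile solves
\begin{equation}\label{elliptic}
-\Delta u+V(|y|)\,u+W'(u)=\lambda u
\end{equation}
with $V(s)=\ell^2s^{-2}+g(s)$. For $g\equiv0$ see \cite{BBR} and \cite{BR}. Bellazzini and Bonanno \cite{BB} allow any $k$ and any non-increasing $V$ which vanishes at infinity, however singular at the origin. Their main theorem states that, for large $\rho$, the functional
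\begin{equation}\label{func}
J(u):=\int_{\R^N}\left(\frac12|\nabla u|^2+\frac12V(|y|)\,u^2+W(u)\right)dx
\end{equation}
attains its infimum $J_\rho$ over the cylindrically symmetric functions with $\|u\|_2=\rho$.

The proof in \cite{BB} finds a non-zero weak limit $\bar u$ of a minimizing sequence $\set{u_n}$ through a compact embedding on strips \cite{EL}. It then splits the energy by a Brezis--Lieb lemma \cite{BrL}, renormalizes $u_n-\bar u$, invokes the strict subadditivity inequality of Lions \cite{Li}, and concludes by Ekeland's principle. For $V\equiv0$ and general $W$ there are later proofs by Shibata \cite{Sh}, Jeanjean and Lu \cite{JL} and Schino \cite{Sc}. The shortest we know is the one in \cite{JL}, which follows Ikoma \cite{Ik}. It uses Lions' vanishing lemma, a Brezis--Lieb lemma, the continuity of $\rho\mapsto J_\rho$, and a comparison of the infima at three different masses.

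In this paper we work at a single value of $\rho$, and we use no Brezis--Lieb lemma, no subadditivity and no continuity of the infimum. Nor do we need rearrangements, compact embeddings on unbounded sets or Ekeland's principle. The idea is to look at
$$
S(u):=J(u)-\frac{J_\rho}{\rho^2}\,\|u\|_2^2 .
$$
A dilation shows that $S\ge0$ on the ball $\|u\|_2\le\rho$, where it vanishes only at $0$ and at the minimizers. If $\phi$ has compact support and is close to $\bar u\neq0$, then $u_n-\phi$ eventually lies in this ball, so that $S(u_n)-S(u_n-\phi)\le o(1)$. This difference involves $u_n$ only on the support of $\phi$, and Rellich's theorem gives $S(\bar u)\le S(\bar u-\phi)$. Letting $\phi\to\bar u$ we get $S(\bar u)=0$, so $\bar u$ has both the right norm and the right energy.

Several ingredients are borrowed. The dilation is the one used in \cite{BB} and \cite{JL}. The ratio of energy to mass is central in the work of Benci and Fortunato \cite{BF}, and Bellazzini and Siciliano \cite{BS} derive subadditivity from a condition close to (\ref{ratio}) below. The principle that a non-zero weak limit is already an optimizer goes back to Lieb \cite{Lieb}. Truncations of the weak limit, with radii depending on $n$, are subtracted in the splitting lemmas of Ackermann \cite{Ac}. Lemma \ref{nonvan} combines the usual proof of the vanishing lemma of \cite{Li} with a standard rotation argument (see \cite[Chapter 1]{Wi}), and Lemma \ref{level} uses plateau functions as in \cite{BeL}. Our contribution is the shortcut described above, together with the exact range of validity of the theorem.

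Section \ref{problem} contains the assumptions and the statement, and explains why one assumption of \cite{BB} has to be corrected. The whole proof is in Section \ref{proof}. Section \ref{hydrogen} treats the nonlinear hydrogen atom. Statements and numbers quoted from \cite{BB} are those of the arXiv version.

\section{The elliptic problem} \label{problem}

The assumptions of \cite{BB} are as follows.
\begin{itemize}
\item The potential $V:(0,+\infty)\to\R$ satisfies
\begin{gather}
V\ge0, \tag{\textbf{V1}}\label{V1}\\
V(s)\to0\ \text{ as } s\to\infty, \tag{\textbf{V2}}\label{V2}\\
V \text{ is non-increasing.} \tag{\textbf{V3}}\label{V3}
\end{gather}
\item The function $W(s)=\frac\Omega2s^2+R(s)$, with $\Omega\in\R$, is even and $C^1$. There are $b_1,b_2,c_1,c_2>0$, $\gamma<2+\frac4N$ and $2\le q_1\le q_2<2^*:=\frac{2N}{N-2}$ such that
\begin{gather}
R(s)>-b_1s^2-b_2s^\gamma\quad\text{for } s>0, \tag{\textbf{W1}}\label{W1}\\
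|R'(s)|\le c_1|s|^{q_1-1}+c_2|s|^{q_2-1}, \tag{\textbf{W2}}\label{W2}\\
W(s_0)<0\quad\text{for some } s_0>0. \tag{\textbf{W3}}\label{W3}
\end{gather}
\end{itemize}
It is understood that $W(0)=0$, since otherwise $J$ is nowhere finite. We set
$$
\|u\|_c^2:=\int_{\R^N}\left(|\nabla u|^2+V(|y|)\,u^2\right)dx,\qquad \|u\|_H^2:=\|u\|_c^2+\|u\|_2^2 .
$$
Let $H\subset H^1(\R^N)$ be the Hilbert space of the functions $u=u(|y|,z)$ in the closure of $C_0^\infty(\set{y\ne0})$ under $\|\cdot\|_H$. If $k=N$ the variable $z$ is absent. For $\rho>0$ and $J$ as in (\ref{func}), let
$$
B_\rho:=\set{u:\ \|u\|_2=\rho},\qquad J_\rho:=\inf_{H\cap B_\rho}J .
$$

Theorem 2.1 of \cite{BB} asserts that under these six assumptions $J_\rho$ is achieved for large $\rho$. Taken literally, this is not true. Adding a multiple of $s^2$ to $W$ changes $J$ on $B_\rho$ only by a constant, and yet it can always make (\ref{W3}) hold. For example $W(s)=-s^2$ is admissible, but it gives $J_\rho=-\rho^2$, which is not achieved (see part (ii) below). The sign of $W$ has to be measured against its quadratic part at the origin,
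$$
\omega:=\liminf_{s\to0}\frac{W(s)}{s^2}.
$$
This number is finite by (\ref{W2}), and it equals $\Omega/2$ if $q_1>2$. The proof of \cite[Lemma 3.4]{BB} tacitly takes $\omega\ge0$. In that case (\ref{W3}) implies
\begin{equation}\tag{\textbf{W3}$'$}\label{W3'}
W(s_0)<\omega s_0^2\quad\text{for some } s_0>0 .
\end{equation}

\begin{thm}\label{mainth}
Assume (\ref{V1})--(\ref{V3}), (\ref{W1}) and (\ref{W2}).
\begin{itemize}
\item[(i)] If (\ref{W3'}) holds, in particular if (\ref{W3}) holds and $\omega\ge0$, then $J_\rho$ is achieved for all large $\rho$. For these $\rho$, every minimizing sequence has a subsequence which converges in $H$ after translations in $z$.
\item[(ii)] If (\ref{W3'}) fails, then for every $\rho>0$ we have $J_\rho=\omega\rho^2$, and $J_\rho$ is not achieved.
\end{itemize}
\end{thm}

Thus part (i) contains the theorem of \cite{BB} in every case in which its conclusion is true. A minimizer yields a non-negative solution of (\ref{elliptic}), with $\lambda$ a Lagrange multiplier, as in \cite[Theorems 2.2 and 2.3]{BB}.

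We shall use three elementary facts. First, (\ref{W2}) gives
\begin{equation}\label{growth}
|W(s)|\le C\left(s^2+|s|^{q_2}\right).
\end{equation}
By dominated convergence, $u\mapsto\int_EW(u)\,dx$ is then continuous on $L^2(E)\cap L^{q_2}(E)$ for every measurable set $E$, and $J$ is continuous on $H$. Second, compactly supported functions are dense in $H$, as one sees by multiplying by radial cut-off functions. Third, $H$ is invariant under translations in $z$ and, by (\ref{V3}), under the dilations $u^t(x):=u(x/t)$ with $t\ge1$. For $u\neq0$ we have $\|u^t\|_2=t^{N/2}\|u\|_2$ and
\begin{equation}\label{dilation}
\frac{J(u^t)}{\|u^t\|_2^2}=\frac1{\|u\|_2^2}\int_{\R^N}\left(\frac{|\nabla u|^2}{2t^2}+\frac12V(t|y|)\,u^2+W(u)\right)dx .
\end{equation}

\section{Proof of Theorem \ref{mainth}} \label{proof}

We begin with the abstract form of the argument.

\begin{thm}\label{abs}
Let $I:H\to\R$ be continuous, with $I(0)=0$ and $I_\rho:=\inf_{H\cap B_\rho}I>-\infty$. Assume that
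\begin{equation}\label{ratio}
\frac{I(v)}{\|v\|_2^2}>\frac{I_\rho}{\rho^2}\qquad\text{whenever } 0<\|v\|_2<\rho,
\end{equation}
and that, for every $\phi\in H$ with compact support,
\begin{equation}\label{local}
u\mapsto I(u)-I(u-\phi)\quad\text{is weakly sequentially continuous on } H.
\end{equation}
If a minimizing sequence $\set{u_n}\subset H\cap B_\rho$ converges weakly to $\bar u\ne0$, then $\bar u\in B_\rho$ and $I(\bar u)=I_\rho$.
\end{thm}

Every bounded quadratic form on $H$ has property (\ref{local}), because the difference is then a continuous affine function of $u$.

\begin{proof}
The functional $S(v):=I(v)-\rho^{-2}I_\rho\|v\|_2^2$ has property (\ref{local}), it is non-negative for $\|v\|_2\le\rho$, and $S(u_n)\to0$. Let $\phi\in H$ have compact support and satisfy $\|\bar u-\phi\|_2<\|\bar u\|_2$. Expanding the square,
$$
\|u_n-\phi\|_2^2\ \longrightarrow\ \rho^2-\|\bar u\|_2^2+\|\bar u-\phi\|_2^2<\rho^2 .
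$$
Hence $S(u_n-\phi)\ge0$ for large $n$, and
$$
S(\bar u)-S(\bar u-\phi)=\lim_{n\to\infty}\big(S(u_n)-S(u_n-\phi)\big)\le0 .
$$
Letting $\phi\to\bar u$ in $H$ we obtain $S(\bar u)\le0$. Since $0<\|\bar u\|_2\le\rho$, condition (\ref{ratio}) forces $\|\bar u\|_2=\rho$, and then $I(\bar u)=I_\rho$.
\end{proof}

It remains to find a non-zero weak limit. The first lemma does so below the level $\omega\rho^2$, and the second one estimates $J_\rho$. In both we keep the assumptions (\ref{V1})--(\ref{V3}), (\ref{W1}) and (\ref{W2}).

\begin{lem}\label{nonvan}
The infimum $J_\rho$ is finite, and every minimizing sequence $\set{u_n}$ is bounded in $H$. If $J_\rho<\omega\rho^2$, then $u_n\rightharpoonup\bar u\ne0$ up to a subsequence and to translations in $z$.
\end{lem}

\begin{proof}
Let $r:=2+\frac4N$ and $m(u):=\sup_Q\int_Qu^2\,dx$, where $Q$ runs over the unit cubes of $\R^N$. By the H\"older and Sobolev inequalities on $Q$,
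$$
\int_Q|u|^r\,dx\le\|u\|_{L^2(Q)}^{4/N}\,\|u\|_{L^{2^*}(Q)}^2\le K\,m(u)^{2/N}\,\|u\|_{H^1(Q)}^2
$$
with $K=K(N)$. Call a pair $(a,b)\in\R\times(0,\infty)$ admissible if $W(s)\ge as^2-b|s|^r$ for all $s$. Summing over a tiling by cubes, we find for every admissible pair
\begin{equation}\label{lower}
J(u)\ge\frac12\|u\|_c^2+a\rho^2-bK\,m(u)^{2/N}\|u\|_H^2\qquad\forall\,u\in H\cap B_\rho .
\end{equation}
We use this inequality twice.

Every $b>0$ belongs to an admissible pair, because $(W(s)+b|s|^r)/s^2$ is bounded near $0$ and, by (\ref{W1}), positive near infinity. Taking $bK\rho^{4/N}=\frac14$ and using $m(u)\le\rho^2$, we get
\begin{equation}\label{coercive}
J(u)\ge\frac14\|u\|_H^2+\Big(a-\frac12\Big)\rho^2\qquad\forall\,u\in H\cap B_\rho ,
\end{equation}
which proves the first assertion.

Every $a<\omega$ also belongs to an admissible pair, because $(as^2-W(s))/|s|^r$ is negative near $0$ and, by (\ref{W1}), bounded above elsewhere. If $J_\rho<\omega\rho^2$ we can take $a\rho^2>J_\rho$, and (\ref{lower}) gives $\liminf m(u_n)>0$. So there are $\delta>0$ and unit cubes $Q_n$, with centres $(y_n,z_n)$, such that $\int_{Q_n}u_n^2\,dx\ge\delta$ for large $n$. After a translation, $z_n=0$.

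Fix an integer $M>\rho^2/\delta$, and rotate $Q_n$ by the multiples of $2\pi/M$ in a two-dimensional subspace of $\R^k$ containing $y_n$. By symmetry, the integral of $u_n^2$ over each of these $M$ cubes is at least $\delta$. Hence two of them meet, and $2|y_n|\sin(\pi/M)\le\sqrt N$. The cubes $Q_n$ therefore stay in a fixed ball, and by Rellich's theorem any weak limit $\bar u$ of a subsequence has $\|\bar u\|_2^2\ge\delta$.
\end{proof}

\begin{lem}\label{level}
For all $\varepsilon,\sigma>0$ there is $L>0$ such that
$$
\frac{J_\rho}{\rho^2}\le\frac{W(s)}{s^2}+\varepsilon\qquad\text{whenever } 0<s\le\sigma\ \text{ and }\ \rho\ge Ls .
$$
\end{lem}

\begin{proof}
By (\ref{growth}) there is $A$ such that $|W(s)|\le As^2$ on $[0,\sigma]$. Mollifying the indicator function of $\set{1<|y|<2,\ |z|<1}$, we obtain $\eta\in H\cap C_0^\infty(\set{y\neq0})$ with $0\le\eta\le1$ and
$$
4A\,\big|\set{0<\eta<1}\big|<\varepsilon\|\eta\|_2^2 .
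$$
The function $W(s\eta)-W(s)\eta^2$ vanishes where $\eta$ is $0$ or $1$, and it is at most $2As^2$ elsewhere. So (\ref{dilation}) with $u=s\eta$ gives
$$
\frac{J(u^t)}{\|u^t\|_2^2}\le\frac{W(s)}{s^2}+\frac\varepsilon2+\frac1{2\|\eta\|_2^2}\int_{\R^N}\left(\frac{|\nabla\eta|^2}{t^2}+V(t|y|)\,\eta^2\right)dx .
$$
By (\ref{V2}) there is $t_0\ge1$, independent of $s$, such that the last term is at most $\varepsilon/2$ for $t\ge t_0$. For these $t$, the norm $\|u^t\|_2$ takes every value $\rho\ge Ls$, where $L:=t_0^{N/2}\|\eta\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
(i) By (\ref{W3'}) and Lemma \ref{level} with $s=\sigma=s_0$, we have $J_\rho<\omega\rho^2$ for all large $\rho$. Fix any $\rho$ with this property, and a minimizing sequence $\set{u_n}$. By Lemma \ref{nonvan} we may assume that $u_n\rightharpoonup\bar u\neq0$.

We check the assumptions of Theorem \ref{abs} for $I=J$. If $0<\|v\|_2<\rho$, then $v^t\in B_\rho$ for some $t>1$. The quotient (\ref{dilation}) is strictly decreasing in $t$ by (\ref{V3}), and (\ref{ratio}) follows. In (\ref{local}) only the term $\int(W(u)-W(u-\phi))\,dx$ has to be considered. This is an integral over a ball $E$ containing the support of $\phi$, and weak convergence in $H$ implies strong convergence in $L^2(E)\cap L^{q_2}(E)$ by Rellich's theorem. So (\ref{local}) holds too. Hence $\bar u\in B_\rho$ and $J(\bar u)=J_\rho$.

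Since $\|u_n\|_2=\|\bar u\|_2$, we have $u_n\to\bar u$ in $L^2(\R^N)$, and by interpolation in $L^{q_2}(\R^N)$. Thus $\int W(u_n)\,dx\to\int W(\bar u)\,dx$. Now $J(u_n)\to J(\bar u)$ gives $\|u_n\|_H\to\|\bar u\|_H$, and so $u_n\to\bar u$ in $H$.

(ii) Fix $\rho$. Letting $s\to0$ and then $\varepsilon\to0$ in Lemma \ref{level}, we get $J_\rho\le\omega\rho^2$. If (\ref{W3'}) fails, then $J(u)\ge\frac12\|u\|_c^2+\omega\rho^2>\omega\rho^2$ for every $u\in H\cap B_\rho$.
\end{proof}

\begin{remark}
The derivative of $W$ was used only to obtain (\ref{growth}). So Theorem \ref{mainth} holds for every continuous even $W$ which satisfies (\ref{W1}) and (\ref{growth}). In this class the Brezis--Lieb splitting can fail along weakly convergent sequences of $H^1(\R^N)$, as the example $s^2\cos(\pi/s)$ in \cite{Ac} shows. Property (\ref{local}) therefore asks less of $W$ than that splitting does.
\end{remark}

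\section{Application to the nonlinear hydrogen atom} \label{hydrogen}

Theorem \ref{abs} also gives the second existence result of \cite{BB}. Let $k=2$, $\ell\in\Z\setminus\set0$, $\Omega\in\R$ and $2<p<2+\frac4N$. Define $H$ and $J$ with $V(s)=\ell^2s^{-2}$ and $W(s)=\frac\Omega2s^2-\frac1p|s|^p$, so that $\omega=\Omega/2$. The energy of a vortex in an attractive Coulomb field is
$$
G(u):=J(u)-\frac12D(u),\qquad D(u):=\int_{\R^N}\frac{u^2}{|x|}\,dx .
$$
The following is stated for large $\rho$ in \cite[Theorem 4.1]{BB}.

\begin{thm}
The infimum $G_\rho:=\inf_{H\cap B_\rho}G$ is achieved for every $\rho>0$.
\end{thm}

\begin{proof}
Since $|x|^{-2}\le V(|y|)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{coulomb}
D(u)\le\|u\|_{L^2(\set{|x|<L})}\,\|u\|_c+L^{-1}\|u\|_2^2\qquad\forall\,L>0 .
\end{equation}
So $D$ is a bounded quadratic form, and $G$ satisfies (\ref{local}). By (\ref{coercive}) and (\ref{coulomb}), $G_\rho$ is finite and there is a minimizing sequence $u_n\rightharpoonup\bar u$. Condition (\ref{ratio}) holds because $G(tv)/t^2$ is strictly decreasing in $t>0$ for $v\ne0$. By Theorem \ref{abs}, it is enough to show that $\bar u\ne0$.

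For $u\in H\cap B_\rho$ and large $t$ we have
$$
G_\rho\le G(t^{-N/2}u^t)\le\omega\rho^2+\frac{\|u\|_c^2}{2t^2}-\frac{D(u)}{2t}<\omega\rho^2 .
$$
If $\bar u=0$, then $D(u_n)\to0$ by (\ref{coulomb}) and Rellich's theorem, and hence $J_\rho\le G_\rho<\omega\rho^2$. By the proof of Theorem \ref{mainth}(i), $J_\rho$ is then achieved at some $w$. This gives $G_\rho\le G(w)<J(w)=J_\rho$, a contradiction.
\end{proof}

\end{document}
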